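\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm0}{Theorem}
\newtheorem*{thmmon}{Monodromy Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\rk}{Rank}

\title[Homology of arbitrary Artin kernels]{Module structure and monodromy of the homology of arbitrary Artin kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $\KK[t^{\pm1}]$-module structure of the homology of the infinite cyclic covers of the Salvetti complex, for every Artin group, every character, every field $\KK$ and every degree. The answer is expressed through filtrations of the nerve. In characteristic zero the Jordan blocks of the monodromy on $H_{k+1}$ have size at most $k+2$, and at most $\lfloor (k+3)/2\rfloor$ for the eigenvalue $1$; both bounds are attained for all $k$. Conversely, up to a trivial summand, every finitely generated $\QQ[t^{\pm1}]$-module with cyclotomic torsion is a homology group of an Artin kernel, and we find the optimal bound on the size of the blocks which guarantees this in a given degree. For right-angled groups we characterize the characteristic polynomials that occur, up to a power of $t-1$.
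\end{abstract}

\maketitle

\section*{Introduction}

Kernels of integer characters of Artin groups include the Bestvina--Brady groups and the commutator subgroups of the braid groups. Their homology carries a monodromy operator, and it has been studied under various restrictions on the group, the character and the coefficients, see \cite{PS,ACLM,BCM,EM}. The aim of this paper is to describe this operator without those restrictions, and to find out which operators occur.

Let $\Gamma=(V,E)$ be a finite simplicial graph with an integer label $m_e\geq2$ on each edge. Its Artin group is
\[
G_\Gamma=\langle v\in V\mid \underbrace{uvu\cdots}_{m_e}=\underbrace{vuv\cdots}_{m_e}\ \text{ for } e=\{u,v\}\in E\rangle .
\]
The group is \emph{even} if all labels are even, and \emph{right-angled} if they all equal $2$. Fix a surjective character $\chi:G_\Gamma\to\ZZ$, and put $n_v=\chi(v)$ and $A^\chi_\Gamma=\ker\chi$. The Salvetti complex $X_\Gamma$ has fundamental group $G_\Gamma$. The homology of its infinite cyclic cover $X^\chi_\Gamma$ over a field $\KK$ is a finitely generated module over $\Lambda=\KK[t^{\pm1}]$. The \emph{monodromy} is the action of $t$ on the torsion submodule.

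If $X_\Gamma$ is aspherical, then $H_*(X^\chi_\Gamma)=H_*(A^\chi_\Gamma)$. This holds for groups of FC-type \cite{CD}, which include the right-angled ones and all the groups used in our realization theorems. A proof for every $\Gamma$ has been announced in the preprint \cite{OAI}. We state our results for $X^\chi_\Gamma$, so that no proof depends on that preprint; granting it, they describe the homology of all Artin kernels.

Our point of departure is the following result of Papadima--Suciu and Artal--Cogolludo--L\'opez de Medrano--Matei for right-angled groups, extended by Blasco--Cogolludo--Mart\'inez-P\'erez.

\begin{thm0}[\cite{PS,ACLM,BCM}]\label{thm:known}
Assume that $G_\Gamma$ is even and of FC-type, that $\KK$ has characteristic zero and that $n_v\neq0$ for all $v$. Then
\[
H_{k+1}(A^\chi_\Gamma;\KK)\cong\Lambda^{r_k}\oplus\bigoplus_{d\geq1}\bigoplus_{j=1}^{k+2}\left(\Lambda/\langle\Phi_d^j\rangle\right)^{r_{k,j}(d)},
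\]
where $\Phi_d$ is the $d$-th cyclotomic polynomial, and $r_{k,j}(1)=0$ for $j>1$.
\end{thm0}

For right-angled groups with $k$-acyclic flag complex, \cite[Theorem 5.1]{ACLM} computes $\sum_j j\,r_{k,j}(d)$, $\sum_j r_{k,j}(d)$ and $r_{k,k+2}(d)$, which settles the cases $k=0,1$. Under the hypotheses of Theorem~\ref{thm:known}, all the exponents are obtained in \cite{BCM} from a spectral sequence; the bound $k+2$ is attained there in an example, and without the last two hypotheses the ranks of $H_1$ and $H_2$ are found. For right-angled groups and arbitrary $\chi$ and $\KK$, \cite{PS} gives the rank and an algorithm for the torsion. For general Artin groups, \cite{EM} gives a spectral sequence for the rank, and the character $n_v\equiv1$ is treated by discrete Morse theory in \cite{SV,PaS}.

Theorem~\ref{thm:main} gives a closed formula for the rank and for every exponent, with no hypothesis on $\Gamma$, $\chi$, $\KK$ or $k$. The Monodromy Theorem of \cite{ACLM} then takes the following form. Its statement on the eigenvalue $1$ has to be changed, since semisimplicity fails in the presence of odd labels.

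\begin{thmmon}
Let $\Gamma$ and $\chi$ be arbitrary and let $k\geq0$.
\begin{enumerate}[label=\rm(\arabic*)]
\item There is $N\geq1$, depending only on $(\Gamma,\chi)$, with the following property. For any commutative ring $R$, an element of $H_{k+1}(X^\chi_\Gamma;R)$ which is annihilated by a monic polynomial in $t$ is annihilated by $(t^N-1)^{k+2}$.
\item The eigenvalues of the monodromy of $H_{k+1}(X^\chi_\Gamma;\CC)$ are roots of unity, and its Jordan blocks have size at most $k+2$.
\item Its Jordan blocks for the eigenvalue $1$ have size at most $\lfloor (k+3)/2\rfloor$. They have size $1$ if $G_\Gamma$ is even.
\item For every $k$, groups of FC-type attain the bound in {\rm(3)}, and the bound in {\rm(2)} at any given root of unity other than $1$.
\end{enumerate}
\end{thmmon}

The next question is whether there are further restrictions. Let $\KK=\QQ$. We say that a module $M$ \emph{occurs in degree $k+1$} if
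\[
H_{k+1}(X^\chi_\Gamma;\QQ)\cong M\oplus\left(\Lambda/\langle t-1\rangle\right)^h\quad\text{for some }\Gamma,\ \chi\text{ and }h\geq0 .
\]

\begin{thm0}\label{thm:intro}
A finitely generated $\QQ[t^{\pm1}]$-module occurs in some degree if and only if its torsion is annihilated by a product of cyclotomic polynomials. For $j\geq1$, all such modules with Jordan blocks of size at most $j$ occur in degree $k+1$ if and only if $2j\leq k+2$.
\end{thm0}

The trivial summand cannot be omitted, as the eigenvalue $-1$ never has more blocks than the eigenvalue $1$. Right-angled groups are more constrained, and Theorem~\ref{thm:raag} describes their characteristic polynomials. We do not classify the modules occurring in a fixed degree $k+1$ with blocks larger than $(k+2)/2$.

Several of our tools are known. Localization at an irreducible polynomial comes from \cite{PS}, the rescaling of cells and the study of minors from \cite{ACLM}, and weights defined by Poincar\'e polynomials from \cite{SV,PaS}. Lemma~\ref{lem:intervals} is a version of the structure theorem of persistent homology \cite{ZC}; compare also \cite{LR}. What we add is the treatment of resonance for all Artin groups, the bounds and relations of Section~\ref{sec:bounds}, and the constructions of Section~\ref{sec:constr}.

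The plan is as follows. In Section~\ref{sec:settings} we split the chain complex of $X^\chi_\Gamma$ according to resonance. Its primary parts are computed in Section~\ref{sec:torsion}. Section~\ref{sec:bounds} contains the restrictions on Jordan blocks, and Section~\ref{sec:constr} builds kernels with prescribed homology. The main theorems are assembled in Section~\ref{sec:main} and illustrated in Section~\ref{sec:examples}.

\section{Settings}\label{sec:settings}

\subsection{The Salvetti complex}

For $\sigma\subset V$, let $W_\sigma$ be the Coxeter group of the labeled subgraph spanned by $\sigma$. We call $\sigma$ \emph{spherical} if $W_\sigma$ is finite. The spherical subsets form a simplicial complex $\cF$, the \emph{nerve}. The group is of \emph{FC-type} when $\cF$ is the flag complex of $\Gamma$. The empty set is a simplex of dimension $-1$, and simplicial chain complexes are always augmented. We write $|\sigma|$ for the number of vertices and $\langle\sigma|\tau\rangle$ for the incidence numbers.

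Attach a variable $q_v$ to each vertex, with $q_u=q_v$ exactly when $u$ and $v$ are joined by a path of edges with odd labels. In that case $n_u=n_v$. For $w\in W_\sigma$, the product $q_w$ of the variables along a reduced word depends only on $w$. The \emph{Poincar\'e polynomial} of $\sigma\in\cF$ is $P_\sigma=\sum_{w\in W_\sigma}q_w$. If $\tau\subset\sigma$, then $P_\sigma/P_\tau$ is a polynomial, namely the sum of the $q_w$ over the minimal representatives of $W_\sigma/W_\tau$.

By \cite{Sal,DS}, for a commutative ring $R$ the module $C_{k+1}(X^\chi_\Gamma;R)$ is free over $R[t^{\pm1}]$, with one generator $e_\sigma$ for each $k$-simplex $\sigma$ of $\cF$, and
\begin{equation}\label{eq:boundary}
\partial e_\sigma=\sum_{\tau}\langle\sigma|\tau\rangle\left.\frac{P_\sigma}{P_\tau}\right|_{q_v=-t^{n_v}}e_\tau .
\end{equation}
Here the quotient is taken before the substitution.

\subsection{Factors of the Poincar\'e polynomials}

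The polynomial $P_\sigma$ is the product of those of the irreducible components of $\sigma$. We call $[m]_x=1+x+\dots+x^{m-1}$ a \emph{bracket}. An irreducible $\sigma$ either carries a single variable $x$, or carries two variables $x,y$ and has type $B_n$ ($n\geq3$), $I_2(2m)$ ($m\geq2$) or $F_4$. The respective polynomials are, by \cite{Mac},
\begin{equation}\label{eq:poincare}
\begin{aligned}
\text{one variable:}\quad&[d_1]_x\cdots[d_{|\sigma|}]_x,\qquad d_i\text{ the degrees of }W_\sigma,\\
B_n:\quad&\textstyle\prod_{i=1}^n[i]_x\,[2]_{x^{i-1}y},\\
I_2(2m):\quad&[2]_x[2]_y[m]_{xy},\\
F_4:\quad&[2]_x[3]_x[2]_{x^2y}\cdot[2]_y[3]_y[2]_{xy^2}\cdot[2]_{xy}[2]_{x^2y^2}[2]_{x^3y^3}.
\end{aligned}
\end{equation}
Each bracket is a product of distinct irreducible polynomials $\Phi_a(q^\alpha)$, $a\geq2$, in one monomial $q^\alpha$ which is not a proper power. Let $I(\sigma)$ be the multiset of these irreducible factors of $P_\sigma$. Unique factorization gives $I(\tau)\subset I(\sigma)$ for $\tau\subset\sigma$.

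The substitution $q_v=-t^{n_v}$ turns a factor into $\Phi_a(\pm t^n)$. If $n=0$, we call the factor \emph{constant}; its value is an integer. Otherwise it becomes, up to a unit of $\ZZ[t^{\pm1}]$, a product of distinct cyclotomic polynomials. Let $p_\sigma\in\ZZ[t^{\pm1}]$ be the product of the non-constant factors in $I(\sigma)$ after the substitution. For $\tau\subset\sigma$, let $c_{\sigma,\tau}\in\ZZ$ be the product of the values of the constant factors in $I(\sigma)\setminus I(\tau)$.

These integers are multiplicative along chains of faces. Hence
\[
\partial\sigma=\sum_\tau\langle\sigma|\tau\rangle\,c_{\sigma,\tau}\,\tau
\]
defines a complex $D$ of free abelian groups with basis $\cF$.

\begin{lem}\label{lem:iota}
The map $\iota:C_{*+1}(X^\chi_\Gamma;R)\to D_*\otimes R[t^{\pm1}]$, $e_\sigma\mapsto p_\sigma\sigma$, is an injective chain map.
\end{lem}

\begin{proof}
The coefficient in \eqref{eq:boundary} equals $\langle\sigma|\tau\rangle c_{\sigma,\tau}p_\sigma/p_\tau$, so $\iota$ is a chain map. It is injective because each $p_\sigma$ is monic up to a unit.
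\end{proof}

\subsection{Resonance}

Fix a field $\KK$, and let $f\neq t$ be a monic irreducible polynomial in $\KK[t]$.

\begin{dfn}\label{dfn:filtration}
A constant factor is \emph{dead} if its value is zero in $\KK$. Let $\delta(\sigma)$ be the number of dead factors in $I(\sigma)$, and let $\omega_f(\sigma)$ be the multiplicity of $f$ in $p_\sigma$. For $c\geq0$ and $-1\leq a\leq\infty$ put
\[
\cF_{c,a}=\{\sigma\in\cF\mid\delta(\sigma)<c,\ \text{ or }\ \delta(\sigma)=c\text{ and }\omega_f(\sigma)\leq a\},
\]
\[
\cH_k(a)=\bigoplus_{c\geq0}H_k(\cF_{c,a},\cF_{c,-1};\KK).
\]
\end{dfn}

The $\cF_{c,a}$ are subcomplexes, since neither $\delta$ nor $\omega_f$ increases on passing to a face. Inclusions give maps $\cH_k(a)\to\cH_k(b)$ for $a\leq b$, and $\cH_k(\infty)$ does not depend on $f$. If there are no dead factors, for instance if all $n_v$ are positive, then $\cH_k(a)=\tilde H_k(\cF^{\leq a};\KK)$, where $\cF^{\leq a}=\{\sigma\mid\omega_f(\sigma)\leq a\}$.

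\begin{lem}\label{lem:split}
After rescaling its basis, $D\otimes\KK$ is the direct sum over $c\geq0$ of the relative chain complexes of $(\cF_{c,\infty},\cF_{c,-1})$.
\end{lem}

\begin{proof}
Let $\epsilon_\sigma\in\KK^*$ be the product of the values of the constant factors in $I(\sigma)$ which are not dead. In $\KK$ we have $c_{\sigma,\tau}=\epsilon_\sigma/\epsilon_\tau$ if $\delta(\sigma)=\delta(\tau)$, and $c_{\sigma,\tau}=0$ otherwise. Use the basis $\sigma/\epsilon_\sigma$.
\end{proof}

\section{The torsion part of the homology}\label{sec:torsion}

\subsection{Weighted complexes}

Let $Q$ be a finite-dimensional complex of $\KK$-vector spaces with a distinguished homogeneous basis. A \emph{weight} is a map $\omega$ from the basis to $\ZZ_{\geq0}$ such that $\omega(\tau)\leq\omega(\sigma)$ whenever $\tau$ appears in $\partial\sigma$. The basis elements of weight at most $a$ span a subcomplex $Q^{\leq a}$. Let $\cO\supset\KK$ be a discrete valuation ring with uniformizer $s$, and let $Q^\omega\subset Q\otimes\cO$ be the subcomplex spanned over $\cO$ by the elements $s^{\omega(\sigma)}\sigma$.

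Fix $k$ and let $U=\partial Q_{k+1}$. This space has two filtrations, $U\cap Q^{\leq a}_k$ and $\partial Q^{\leq b}_{k+1}$. Any two filtrations of a finite-dimensional vector space admit a common adapted basis; choose one, $u_1,\dots,u_\nu$. Let $a_i$ and $b_i$ be the least indices with $u_i\in Q^{\leq a_i}_k$ and $u_i\in\partial Q^{\leq b_i}_{k+1}$. Then $a_i\leq b_i$, the number $a_i$ is the weight of a basis element of degree $k$, and $b_i$ is the weight of one of degree $k+1$. We call $[a_i,b_i)$ the \emph{intervals} of $\omega$ in degree $k$, and $b_i-a_i$ their \emph{lengths}.

\begin{lem}\label{lem:intervals}
\mbox{}
\begin{enumerate}[label=\rm(\arabic*)]
\item The non-zero invariant factors of $\partial:Q^\omega_{k+1}\to Q^\omega_k$ are the $s^{b_i-a_i}$, and
\[
H_k(Q^\omega)\cong\cO^{\dim H_k(Q)}\oplus\bigoplus_i\cO/\langle s^{b_i-a_i}\rangle .
\]
\item For $a\leq b$, the number of $i$ with $a_i\leq a$ and $b_i>b$ equals
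\[
\rk\left(H_k(Q^{\leq a})\to H_k(Q^{\leq b})\right)-\rk\left(H_k(Q^{\leq a})\to H_k(Q)\right).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The $u_i$ extend to a basis of $Q_k$ adapted to the filtration $Q_k^{\leq a}$. Therefore the $s^{a_i}u_i$ are part of an $\cO$-basis of $Q^\omega_k=\sum_a Q_k^{\leq a}\otimes s^a\cO$. The submodule $\partial Q^\omega_{k+1}=\sum_b\partial Q_{k+1}^{\leq b}\otimes s^b\cO$ has basis $s^{b_i}u_i$. This gives the invariant factors. The quotient of $Q^\omega_k$ by its cycles is free, so $H_k(Q^\omega)$ has the same torsion as $Q^\omega_k/\partial Q^\omega_{k+1}$. Its rank is found by inverting $s$. This proves (1).

The kernel of $H_k(Q^{\leq a})\to H_k(Q)$ is $(U\cap Q_k^{\leq a})/\partial Q_{k+1}^{\leq a}$, and the $u_i$ with $a_i\leq a<b_i$ form a basis of it. Those with $b_i\leq b$ form a basis of the kernel of $H_k(Q^{\leq a})\to H_k(Q^{\leq b})$. Subtracting dimensions gives (2).
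\end{proof}

By (2), the non-empty intervals depend only on the ranks of the maps between the spaces $H_k(Q^{\leq a})$.

\subsection{Primary parts}

We apply the above to $Q=D\otimes\KK$ and $\omega=\omega_f$. By Lemma~\ref{lem:split}, $H_k(Q^{\leq a})\cong\cH_k(a)$, compatibly with the inclusions.

\begin{prop}\label{prop:primary}
The module $H_{k+1}(X^\chi_\Gamma;\KK)$ has rank $\dim\cH_k(\infty)$. Its $f$-primary part is $\bigoplus_i\Lambda/\langle f^{b_i-a_i}\rangle$, where $[a_i,b_i)$ are the intervals of $\omega_f$ in degree $k$.
\end{prop}

\begin{proof}
Take $\cO=\Lambda_{\langle f\rangle}$ and $s=f$. Then $p_\sigma$ is $s^{\omega_f(\sigma)}$ times a unit of $\cO$, so $\iota$ identifies the localization of $C_{*+1}(X^\chi_\Gamma;\KK)$ with $Q^{\omega_f}$. Localization is exact, and Lemma~\ref{lem:intervals} applies.
\end{proof}

\subsection{Comparison of weights}

\begin{lem}\label{lem:compare}
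Let $\omega,\omega'$ be weights on $Q$ such that $\omega(\sigma)-\omega(\tau)\leq\omega'(\sigma)-\omega'(\tau)$ whenever $\tau$ appears in $\partial\sigma$. Let $l_1\leq\dots\leq l_\nu$ and $l'_1\leq\dots\leq l'_\nu$ be the lengths of their intervals in degree $k$. Then
\[
\sum_i\min(l_i,j)\leq\sum_i\min(l_i',j)\qquad\text{for all }j\geq1 .
\]
\end{lem}

\begin{proof}
Let $J$ and $J'$ be sets of $h$ basis elements of degrees $k+1$ and $k$. The corresponding minor of $\partial$ on $Q^\omega$ is the minor of $\partial$ on $Q$ multiplied by $s^{\omega(J)-\omega(J')}$, where $\omega(J)=\sum_{\sigma\in J}\omega(\sigma)$. If it is non-zero, some bijection $J\to J'$ sends each $\sigma$ to an element appearing in $\partial\sigma$. Hence $\omega(J)-\omega(J')\leq\omega'(J)-\omega'(J')$. By Lemma~\ref{lem:intervals}(1), the least valuation of a minor of size $h$ is $l_1+\dots+l_h$. So $l_1+\dots+l_h\leq l'_1+\dots+l'_h$ for all $h\leq\nu$. To conclude, note that
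\[
\sum_i\min(l_i,j)=\min_{0\leq h\leq\nu}\left(l_1+\dots+l_h+(\nu-h)j\right).\qedhere
\]
\end{proof}

\section{Bounding the Jordan blocks}\label{sec:bounds}

In this section $\delta$ is taken over $\CC$, and $\omega_\zeta$ stands for $\omega_{t-\zeta}$, $\zeta\in\CC^*$.

\subsection{Multiplicities}

Let $z_\zeta(\sigma)$ be the number of factors in $I(\sigma)$ which vanish at the point $q_v=-\zeta^{n_v}$. At most one factor of each bracket vanishes there, so $z_\zeta(\sigma)$ is also the number of vanishing brackets. Non-constant factors have simple roots, and therefore
\begin{equation}\label{eq:z}
z_\zeta(\sigma)=\delta(\sigma)+\omega_\zeta(\sigma).
\end{equation}

\begin{lem}\label{lem:mult}
For every $\sigma\in\cF$ and $\zeta\in\CC^*$ we have $z_\zeta(\sigma)\leq|\sigma|$ and $z_1(\sigma)\geq|\sigma|/2$. Moreover $z_1(\sigma)=|\sigma|$ if all the components of $\sigma$ have type $A_1$, $B_n$, $I_2(2m)$ or $F_4$.
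\end{lem}

\begin{proof}
We may assume that $\sigma$ is irreducible, and we go through \eqref{eq:poincare}. In the case of one variable there are only $|\sigma|$ brackets. For $I_2(2m)$, if $[2]_x=[2]_y=0$, then $xy=1$ and $[m]_{xy}\neq0$.

Consider $B_n$. If $x=1$, only the $n$ brackets $[2]_{x^{i-1}y}$ can vanish. If $x\neq1$, in neither family of brackets do two consecutive ones vanish. As $[1]_x=1$, at most $\lfloor n/2\rfloor+\lceil n/2\rceil=n$ brackets vanish.

Consider $F_4$ and put $u=xy$. The brackets form three triples,
\[
\{[2]_x,[3]_x,1+xu\},\qquad\{[2]_y,[3]_y,1+yu\},\qquad\{1+u,1+u^2,1+u^3\}.
\]
At most two vanish in each of the first two triples, so we may assume that some bracket of the third one vanishes. If $u=-1$, two vanish in the third triple. Then $1+xu=1-x$ and $1+yu=1-y$, so at most one vanishes in each of the others. Otherwise $u$ has order $4$ or $6$, and exactly one vanishes in the third triple. Four more could vanish only if $xu=yu=-1$ and $x=y$ had order $2$ or $3$. But then $u=x^2$ would have order $1$ or $3$. Hence $z_\zeta(\sigma)\leq4$.

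For $\zeta=1$ all the variables equal $-1$. Thus $z_1(\sigma)$ is the multiplicity of the root $-1$ in the one-variable Poincar\'e polynomial, that is, the number of even degrees of $W_\sigma$. By \cite[\S3.7]{Hum}, this number is $\lceil n/2\rceil$ for $A_n$, at least $n-1$ for $D_n$, $4$ for $E_6$, $1$ for $I_2(m)$ with $m$ odd, and $|\sigma|$ for all the other types.
\end{proof}

\begin{prop}\label{prop:annihilator}
Choose $N$ such that all complex roots of all the $p_\sigma$ are $N$-th roots of unity. For any commutative ring $R$, if $\xi\in H_{k+1}(X^\chi_\Gamma;R)$ is annihilated by a monic polynomial, then $(t^N-1)^{k+2}\xi=0$.
\end{prop}

\begin{proof}
By \eqref{eq:z} and Lemma~\ref{lem:mult}, $p_\sigma$ divides $(t^N-1)^{|\sigma|}$ in $\ZZ[t^{\pm1}]$. Monic polynomials act injectively on $H_k(D\otimes R[t^{\pm1}])=H_k(D\otimes R)[t^{\pm1}]$, so $\iota_*\xi=0$. Thus, for a cycle $\gamma$ representing $\xi$, we have $\iota(\gamma)=\partial\sum g_\sigma\sigma$, with $g_\sigma\in R[t^{\pm1}]$ and $|\sigma|=k+2$. Since $\iota$ is injective,
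\[
(t^N-1)^{k+2}\gamma=\partial\sum_\sigma g_\sigma\frac{(t^N-1)^{k+2}}{p_\sigma}\,e_\sigma .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:one}
The Jordan blocks for the eigenvalue $1$ in $H_{k+1}(X^\chi_\Gamma;\CC)$ have size at most $\lfloor(k+3)/2\rfloor$. They have size $1$ if $G_\Gamma$ is even.
\end{prop}

\begin{proof}
The intervals can be computed separately in each summand of Lemma~\ref{lem:split}, where $\delta$ is constant. By \eqref{eq:z}, the length of an interval of $\omega_1$ is then $z_1(\sigma)-z_1(\tau)$ for some $\sigma,\tau$ with $|\sigma|=k+2$ and $|\tau|=k+1$. By Lemma~\ref{lem:mult}, this is at most $k+2-\lceil(k+1)/2\rceil=\lfloor(k+3)/2\rfloor$. In an even group all components have type $A_1$ or $I_2(2m)$, and the difference is $1$.
\end{proof}

\subsection{Relations between eigenvalues}

The next three results concern the monodromy of a fixed module $H_{k+1}(X^\chi_\Gamma;\CC)$.

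\begin{prop}\label{prop:odd}
Let $\zeta$ be a root of unity of odd order. If some power $\zeta'$ of $\zeta$ is not an eigenvalue, then the Jordan blocks for $\zeta$ have size at most $(k+2)/2$.
\end{prop}

\begin{proof}
Write $\omega_\zeta=\omega'+\omega''$, where $\omega'$ counts the non-constant factors which vanish at both $\zeta$ and $\zeta'$, and $\omega''$ counts those which vanish at $\zeta$ but not at $\zeta'$.

We claim that $\omega''(\sigma)\leq|\sigma|/2$. We may assume that $\sigma$ is irreducible. At the point $q_v=-\zeta^{n_v}$, each variable either equals $-1$ or has even order at least $6$. In the first case it also equals $-1$ at the point defined by $\zeta'$. So brackets involving only variables equal to $-1$ do not contribute to $\omega''$. We count the other vanishing brackets.
\begin{itemize}
\item \emph{One variable $x\neq-1$.} We must count the degrees divisible by the order of $x$. By \cite[Theorem 3.4]{Spr}, this is the largest dimension of the $x$-eigenspace of an element of $W_\sigma$ in the reflection representation. It is at most $|\sigma|/2$, because the representation is real and $x$ is not.
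\item \emph{Type $B_n$.} If $x=-1$ and $y\neq-1$, then $y\neq\pm1$ and no bracket involving $y$ vanishes. If $x\neq-1$, at most $\lfloor n/6\rfloor+\lceil n/6\rceil\leq n/2$ brackets vanish.
\item \emph{Type $I_2(2m)$.} Only $[m]_{xy}$ can contribute.
\item \emph{Type $F_4$.} Here $x$ and $y$ have even order, while $xy$ has odd order. Only $[2]_{x^2y}$ and $[2]_{xy^2}$ can contribute.
\end{itemize}
This proves the claim.

By hypothesis, all the intervals of $\omega_{\zeta'}$ in degree $k$ are empty. Lemma~\ref{lem:compare} applies to the pair $\omega',\omega_{\zeta'}$ and shows that the same is true for $\omega'$. Now let $u\in\partial(D_{k+1}\otimes\CC)$ be supported on simplices with $\omega_\zeta\leq a$. These satisfy $\omega'\leq a$, so $u$ bounds a chain supported on simplices with $\omega'\leq a$. By the claim, the latter simplices satisfy $\omega_\zeta\leq a+(k+2)/2$. Hence the intervals of $\omega_\zeta$ have length at most $(k+2)/2$.
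\end{proof}

\begin{prop}\label{prop:minus}
The number of Jordan blocks for the eigenvalue $-1$ is at most the number of Jordan blocks for the eigenvalue $1$.
\end{prop}

\begin{proof}
Suppose that $\tau=\sigma\setminus\{v\}$ appears in $\partial\sigma$ in $D\otimes\CC$, and that $\omega_1(\tau)=\omega_1(\sigma)$. Then $z_1(\tau)=z_1(\sigma)$. Let $\sigma'$ be the component of $\sigma$ containing $v$, so that $P_\sigma/P_\tau=P_{\sigma'}/P_{\sigma'\setminus\{v\}}$. By Lemma~\ref{lem:mult}, $\sigma'$ is not of type $B_n$, $I_2(2m)$ or $F_4$. So it carries a single variable, whose value for $\zeta=-1$ is $\pm1$. If the value is $1$, no factor of $P_{\sigma'}$ vanishes. If it is $-1$, it agrees with the value for $\zeta=1$. In both cases $\omega_{-1}(\tau)=\omega_{-1}(\sigma)$.

It follows that Lemma~\ref{lem:compare} applies to the pair $\omega_{-1},h\omega_1$ for a large integer $h$. Since $h\omega_1$ and $\omega_1$ have the same number of non-empty intervals, the case $j=1$ gives the result.
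\end{proof}

\begin{prop}\label{prop:powers}
If $G_\Gamma$ is right-angled, then $\dim\ker(t-\zeta)^j\leq\dim\ker(t-\zeta^h)^j$ for all $\zeta\in\CC^*$ and $h,j\geq1$.
\end{prop}

\begin{proof}
Here $\omega_\zeta(\sigma)$ is the number of $v\in\sigma$ with $n_v\neq0$ and $\zeta^{n_v}=1$. Every such vertex is also counted by $\omega_{\zeta^h}$. So Lemma~\ref{lem:compare} applies, and its two sums are the two dimensions.
\end{proof}

For $j=1$, this is closely related to the semicontinuity of Aomoto--Betti numbers in \cite[\S3]{PS}.

\section{Kernels with prescribed homology}\label{sec:constr}

In this section $\KK=\QQ$ and $k\geq0$ is fixed. All the groups are of FC-type and all the values $n_v$ are positive, so $\cH_k(a)=\tilde H_k(\cF^{\leq a})$. A module is \emph{trivial} if $t$ acts as the identity.

\begin{lem}\label{lem:wedge}
Let $(\Gamma,\chi)$ be obtained from $(\Gamma_1,\chi_1)$ and $(\Gamma_2,\chi_2)$ by identifying a vertex of value $1$ in each. Then
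\[
H_{k+1}(A^\chi_\Gamma;\QQ)\cong H_{k+1}(A^{\chi_1}_{\Gamma_1};\QQ)\oplus H_{k+1}(A^{\chi_2}_{\Gamma_2};\QQ).
\]
\end{lem}

\begin{proof}
The complex $\cF^{\leq a}$ is the one-point union of the corresponding complexes for $\Gamma_1$ and $\Gamma_2$, unless $f=t-1$ and $a=0$. In that case none of the three has any vertex. So the spaces $\cH_k(a)$ and the maps between them are direct sums, and Proposition~\ref{prop:primary} applies.
\end{proof}

\subsection{A flag ball}

Let $S=S_0*\dots*S_k$ be the join of $k+1$ pairs of points, a flag triangulation of the $k$-sphere. Define a complex $B$ by adding a vertex $\hat\eta$ for each simplex $\eta$ of $S$, the empty one included. Its simplices are the sets
\[
\tau\cup\{\hat\eta_1,\dots,\hat\eta_r\},\qquad r\geq0,\qquad\tau\subset\eta_1\subsetneq\dots\subsetneq\eta_r\ \text{ in }S .
\]
Those which avoid the vertex $o=\hat\emptyset$ form the standard triangulation of $S\times[0,1]$ between $S$ and its barycentric subdivision. The others form the cone on that subdivision. So $B$ is a PL ball of dimension $k+1$ with boundary $S$. It is a flag complex, because its simplices are defined by conditions on pairs of vertices, and $S$ is a full subcomplex.

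We call its $(k+1)$-simplices \emph{facets} and its $k$-simplices \emph{walls}. Fix a facet containing $o$ and call it the \emph{core}. It is disjoint from $S$. Since $B$ is a PL manifold, any two facets containing a simplex $\gamma$ are joined by a sequence of facets in which consecutive ones share a wall containing $\gamma$.

Let $Y\subset B$ be a subcomplex, and orient the facets coherently. Then $\tilde H_k(Y)\cong H_{k+1}(B,Y)$ is the space of functions $g$ from the facets to $\QQ$ such that:
\begin{enumerate}[label=(G\arabic*)]
\item $g$ vanishes on the facets in $Y$;
\item $g$ takes equal values on the two sides of any interior wall not in $Y$;
\item $g$ vanishes on any facet having a wall which lies in $S$ but not in $Y$.
\end{enumerate}
For $Y\subset Y'$, the induced map replaces by zero the values on the facets in $Y'$. If $S\subset Y$, the fundamental class $[S]$ is the indicator function of the facets not in $Y$.

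\subsection{Eigenvalues other than $1$}

\begin{prop}\label{prop:gcd}
Let $\sigma_1,\dots,\sigma_h$, $h\geq1$, be spherical complete graphs on $k+2$ vertices, with even labels and positive values. Let $\Delta$ be the polynomial $\gcd(p_{\sigma_1},\dots,p_{\sigma_h})$ with its factors $t-1$ removed. Then there is $(\Gamma,\chi)$, having a vertex of value $1$, such that $H_{k+1}(A^\chi_\Gamma;\QQ)$ is the direct sum of $\Lambda/\langle\Delta\rangle$ and a trivial module. If all the labels of the $\sigma_i$ are $2$, then $G_\Gamma$ is right-angled.
\end{prop}

\begin{proof}
Glue $h$ copies $B_1,\dots,B_h$ of $B$ along $S$. The result is a flag complex $\cF$; let $\Gamma$ be its $1$-skeleton. Give the core of $B_i$ the labels and values of $\sigma_i$. Give all other edges the label $2$ and all other vertices the value $1$. Every simplex is spherical, so $\cF$ is the nerve. The rank is zero since $\tilde H_k(\cF)=0$, and the $(t-1)$-primary part is trivial by Proposition~\ref{prop:one}.

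Let $f\neq t-1$ and $a\geq0$. For $\tau\in B_i$ we have $\omega_f(\tau)=\omega_f(\tau\cap\sigma_i)$. In particular $Y_i=B_i^{\leq a}$ contains $S$. If $a\geq\omega_f(\sigma_i)$, then $Y_i=B_i$ and $\tilde H_k(Y_i)=0$.

Suppose that $a<\omega_f(\sigma_i)$, and let $\sigma$ be a facet of $B_i$ not in $Y_i$. No simplex containing $\sigma\cap\sigma_i$ lies in $Y_i$. By (G2), any $g\in\tilde H_k(Y_i)$ satisfies $g(\sigma)=g(\sigma_i)$. Hence $\tilde H_k(Y_i)$ is one-dimensional and generated by $[S]$.

As $\tilde H_{k-1}(S)=0$, the Mayer--Vietoris sequence shows that $\tilde H_k(\cF^{\leq a})$ is generated by $[S]$, and that it is non-zero exactly when $a<\min_i\omega_f(\sigma_i)$. So $[0,\min_i\omega_f(\sigma_i))$ is the only possible non-empty interval, and Proposition~\ref{prop:primary} concludes.
\end{proof}

\begin{cor}\label{cor:isolated}
If $d>1$ and $2\leq2j\leq k+2$, the $\sigma_i$ can be chosen so that $\Delta=\Phi_d^j$.
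\end{cor}

\begin{proof}
Unspecified labels will be $2$ and unspecified values will be $1$. Take first a graph with $j$ vertices of value $d$. Up to powers of $t-1$, its polynomial is $(t^d-1)^j$. This suffices if $d$ is prime.

If $d$ is composite, add one graph for each prime $\ell\mid d$. It has $j$ disjoint edges of label $2\ell$, whose endpoints have the values $1$ and $d/\ell-1$. Up to units and powers of $t-1$, its polynomial is
\[
\left((t^{d/\ell-1}-1)\,[\ell]_{t^{d/\ell}}\right)^j,
\]
which is divisible by $\Phi_d^j$. Let $e\mid d$ with $1<e<d$, and choose a prime $\ell$ dividing $d/e$. A primitive $e$-th root of unity satisfies $t^{d/\ell}=1$ and $t\neq1$, so it is not a root of this polynomial. Hence $\Delta=\Phi_d^j$.
\end{proof}

\subsection{The eigenvalue $1$}

\begin{prop}\label{prop:unipotent}
Let $0\leq2m\leq k+1$, and let $\Gamma$ be the $1$-skeleton of $B$. For $0\leq i<m$, give the label $3$ to the four edges between $S_{2i}$ and $S_{2i+1}$. Give all other edges the label $2$ and all vertices the value $1$. Then $H_{k+1}(A^\chi_\Gamma;\QQ)$ is the direct sum of $\Lambda/\langle(t-1)^{m+1}\rangle$ and a trivial module.
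\end{prop}

\begin{proof}
Let $\theta(\tau)$ be the number of edges of label $3$ in $\tau\in B$. These edges are disjoint, so $\tau$ is spherical, the nerve is $B$, and
\[
p_\tau=(1-t)^{|\tau|-\theta(\tau)}\,\Phi_6^{\theta(\tau)} .
\]
The rank is zero since $B$ is acyclic.

Let $f=\Phi_6$, so that $\omega_f=\theta$, and let $\sigma$ be a facet with $\theta(\sigma)>a\geq0$. No simplex containing $\sigma\cap S$ lies in $B^{\leq a}$, and one of these simplices is a wall in $S$. By (G2) and (G3), any $g\in\tilde H_k(B^{\leq a})$ vanishes on $\sigma$. Thus $\tilde H_k(B^{\leq a})=0$ for all $a$, and there is no $\Phi_6$-torsion.

Let $f=t-1$, so that $\omega_f(\tau)=|\tau|-\theta(\tau)$. Walls have weight at least $k+1-m$ and facets have weight at most $k+2$. So all the intervals lie in $[k+1-m,k+2)$. The sphere $S$ lies in $B^{\leq k+1-m}$, and $[S]\neq0$ in $B^{\leq k+1}$ because the core has weight $k+2$. By Lemma~\ref{lem:intervals}(2), $[k+1-m,k+2)$ is one of the intervals.

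It remains to see that the other intervals have length at most $1$. By Lemma~\ref{lem:intervals}(2), it suffices to show that $\tilde H_k(B^{\leq a})\to\tilde H_k(B^{\leq a+1})$ has rank at most $1$ for each $a$. Let $g\in\tilde H_k(B^{\leq a})$ and let $\sigma$ be a facet of weight greater than $a+1$. We prove that $g(\sigma)$ equals the value of $g$ on the core.

Write $\sigma=\tau\cup\{\hat\eta_1,\dots,\hat\eta_r\}$; as $\sigma$ is a facet, $\tau=\eta_1$. If $\tau\neq\emptyset$, pick $v\in\tau$ and replace it by $\widehat{\tau\setminus\{v\}}$. This gives a facet $\sigma'$, adjacent to $\sigma$ along the wall $\sigma\setminus\{v\}$, with $\theta(\sigma')=\theta(\sigma\setminus\{v\})\leq\theta(\sigma)$. Therefore
\[
\omega_f(\sigma')\geq\omega_f(\sigma),\qquad\omega_f(\sigma\setminus\{v\})=\omega_f(\sigma')-1>a,
\]
and $g(\sigma)=g(\sigma')$ by (G2). Repeating this step, we reach a facet containing $o$. The walls containing $o$ have weight $k+1>a$, so $g$ takes the same value on all such facets, the core among them.
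\end{proof}

\section{Main results}\label{sec:main}

For a monic irreducible $f\neq t$ in $\KK[t]$, consider the spaces $\cH_k(a)$ of Definition~\ref{dfn:filtration}. For $j\geq0$, define the finite sum
\[
\beta_{k,j}(f)=\sum_{a\geq0}\Big(\rk\big(\cH_k(a)\to\cH_k(a+j)\big)-\rk\big(\cH_k(a)\to\cH_k(\infty)\big)\Big).
\]

\begin{thm}\label{thm:main}
For every labeled graph $\Gamma$, surjective character $\chi$, field $\KK$ and $k\geq0$,
\[
H_{k+1}(X^\chi_\Gamma;\KK)\cong\Lambda^{r_k}\oplus\bigoplus_f\bigoplus_{j\geq1}\left(\Lambda/\langle f^j\rangle\right)^{r_{k,j}(f)},
\]
where $f$ runs over the irreducible factors of the $p_\sigma$ with $|\sigma|=k+2$, and
\[
r_k=\dim\cH_k(\infty),\qquad r_{k,j}(f)=\beta_{k,j-1}(f)-2\beta_{k,j}(f)+\beta_{k,j+1}(f).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:primary}, the rank is as stated and $r_{k,j}(f)$ is the number of intervals of length $j$. There are none if $\omega_f$ vanishes on all $(k+1)$-simplices. By Lemma~\ref{lem:intervals}(2), an interval of length $l$ contributes $\max(l-j,0)$ to $\beta_{k,j}(f)$. The second difference of this function of $j$ is $1$ at $j=l$ and $0$ elsewhere.
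\end{proof}

In particular, $\sum_j j\,r_{k,j}=\beta_{k,0}$ and $\sum_j r_{k,j}=\beta_{k,0}-\beta_{k,1}$; these are the sums considered in \cite[Theorem 5.1]{ACLM}. In the right-angled case, the spaces $\cH_k(a)$ are described by links.

\begin{cor}\label{cor:links}
Let $G_\Gamma$ be right-angled. If $n_v\neq0$, give $v$ as weight the multiplicity of $f$ in $t^{n_v}-1$. For each $\gamma\in\cF$ on which $\chi$ vanishes, including $\gamma=\emptyset$, let $L^{\leq a}_\gamma$ consist of the simplices in the link of $\gamma$ whose vertices have non-zero values and total weight at most $a$. Then Theorem~\ref{thm:main} holds with
\[
\cH_k(a)=\bigoplus_\gamma\tilde H_{k-|\gamma|}(L^{\leq a}_\gamma;\KK).
\]
\end{cor}

\begin{proof}
Here $P_\sigma=\prod_{v\in\sigma}(1+q_v)$, and the dead factors correspond to the vertices of value $0$. The differential of $D$ never removes such a vertex. So $D$ splits according to the set $\gamma$ of these vertices, and the summands are the shifted chain complexes of the links.
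\end{proof}

For $a=\infty$ this recovers the formula for the rank in \cite{PS}.

\begin{proof}[Proof of the Monodromy Theorem]
Part (1) is Proposition~\ref{prop:annihilator}. It implies (2), since $t^N-1$ has simple roots over $\CC$. Part (3) is Proposition~\ref{prop:one}. For (4), use Proposition~\ref{prop:unipotent} with $m=\lfloor(k+1)/2\rfloor$, and Proposition~\ref{prop:gcd} with a single graph $\sigma_1$ having all labels $2$ and all values $d$. The latter gives a block of size $k+2$ at each $d$-th root of unity other than $1$.
\end{proof}

The following converse, together with part (1) of the Monodromy Theorem, proves Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:converse}
Let $\KK=\QQ$, $k\geq0$ and $M=\Lambda^r\oplus\bigoplus_{i=1}^n\Lambda/\langle\Phi_{d_i}^{j_i}\rangle$. Assume that
\[
j_i\leq\lfloor(k+2)/2\rfloor\ \text{ if }d_i>1,\qquad j_i\leq\lfloor(k+3)/2\rfloor\ \text{ if }d_i=1 .
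\]
Then $M$ occurs in degree $k+1$, for a group of FC-type and a character with positive values. Neither bound can be increased, for any $k$. Moreover, the trivial summand is unavoidable: $\Lambda/\langle t+1\rangle$ is not isomorphic to $H_{k+1}(X^\chi_\Gamma;\QQ)$ for any $\Gamma$, $\chi$ and $k$.
\end{thm}

\begin{proof}
The right-angled group with nerve $S$ and all values $1$ has $H_{k+1}\cong\Lambda$, by Theorem~\ref{thm:main}. The summands with $d_i>1$ occur by Corollary~\ref{cor:isolated}, and those with $d_i=1$ by Proposition~\ref{prop:unipotent} with $m=j_i-1$. Each of these graphs has a vertex of value $1$, and Lemma~\ref{lem:wedge} yields $M$. (For $M=0$, take a single vertex.)

The second bound is optimal by Proposition~\ref{prop:one}. For the first one, suppose that $\Lambda/\langle\Phi_9^j\rangle$ occurs in degree $k+1$, and let $\zeta$ be a primitive ninth root of unity. Then $\zeta^3$ is not an eigenvalue, and Proposition~\ref{prop:odd} gives $2j\leq k+2$. The last assertion follows from Proposition~\ref{prop:minus}.
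\end{proof}

\begin{thm}\label{thm:raag}
Let $\KK=\QQ$, and consider only right-angled groups.
\begin{enumerate}[label=\rm(\arabic*)]
\item Given $d>1$ and $k\geq0$, every sequence of non-negative integers is the sequence $r_{k,1}(\Phi_d),\dots,r_{k,k+2}(\Phi_d)$ of some Artin kernel.
\item A polynomial $\Delta=\prod_{d>1}\Phi_d^{\mu(d)}$ is, up to a power of $t-1$, the characteristic polynomial of the monodromy of some $H_{k+1}(A^\chi_\Gamma;\QQ)$ if and only if
\[
\mu(d)\leq\mu(e)\quad\text{whenever }e>1\text{ divides }d .
\]
In that case, any $k\geq0$ with $k+2\geq\sum_d\mu(d)$ can be used.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), apply Proposition~\ref{prop:gcd} to a single graph with labels $2$, having $j$ vertices of value $d$ and the rest of value $1$. The $\Phi_d$-primary part is $\Lambda/\langle\Phi_d^j\rangle$, and Lemma~\ref{lem:wedge} gives all direct sums.

The condition in (2) is necessary by Proposition~\ref{prop:powers} with $j$ large. Conversely, assume that it holds and that $\Delta\neq1$. Let $N$ be the least common multiple of the $d$ with $\mu(d)>0$. For each divisor $e>1$ of $N$, let $\sigma_e$ be the complete graph on $k+2$ vertices with labels $2$ and the following values: $\mu(e)$ vertices of value $N$; $\mu(d)$ vertices of value $d$, for each $d$ not divisible by $e$; and value $1$ on the rest. There are enough vertices, since $k+2\geq\sum_d\mu(d)$.

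The roots of $p_{\sigma_e}$ are $N$-th roots of unity, and $\Phi_e$ has multiplicity exactly $\mu(e)$ in it. Also $\Delta$ divides $p_{\sigma_e}$. Indeed, for $d$ with $\mu(d)>0$, the vertices of value $N$ account for $\Phi_d^{\mu(d)}$ if $e\mid d$, and those of value $d$ account for it otherwise. So the greatest common divisor of the $p_{\sigma_e}$ is $\Delta$ times a power of $t-1$, and Proposition~\ref{prop:gcd} applies.
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples are right-angled and revisit graphs from \cite[\S6]{ACLM}.

\begin{example}
Let $\Gamma$ be the path $v_1v_2v_3v_4$ with values $(4,18,12,9)$. Over $\QQ$ and for $f=\Phi_6$, the vertices have weights $(0,1,1,0)$. The only non-empty interval in degree $0$ is $[0,2)$, which gives the summand $\Lambda/\langle\Phi_6^2\rangle$ of $H_1$ found in \cite{ACLM}.

Now let $\KK$ have characteristic $2$ and let $f=t-1$. The vertices have weights $(4,2,4,1)$ and the edges have weights $(6,6,5)$. The intervals are $[4,5)$, $[4,6)$ and $[2,6)$. Hence the $(t-1)$-primary part of $H_1$ is
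\[
\Lambda/\langle t-1\rangle\oplus\Lambda/\langle(t-1)^2\rangle\oplus\Lambda/\langle(t-1)^4\rangle .
\]
So the bounds in parts (2) and (3) of the Monodromy Theorem fail in positive characteristic, where part (1) replaces them.
\end{example}

\begin{example}
The same path with values $(1,0,2,2)$ is used in \cite{ACLM} to show that the main theorem there fails for resonant characters. In Corollary~\ref{cor:links} two simplices $\gamma$ appear. For $\gamma=\emptyset$, the complex is the disjoint union of $v_1$ and the edge $v_3v_4$, and it contributes $\Lambda\oplus\Lambda/\langle t^2-1\rangle$ to $H_1$. For $\gamma=\{v_2\}$, it consists of the points $v_1$ and $v_3$, and it contributes $\Lambda/\langle t-1\rangle$. This holds over every field.
\end{example}

\begin{example}
Resonance can occur in characteristic zero even if no $n_v$ vanishes. Take the group of type $B_3$ with $x=-t$ and $y=-t^{-2}$ in \eqref{eq:poincare}. The only dead factor is $1+x^2y$, so $\delta=1$ on the triangle and $\delta=0$ on its proper faces. Therefore $r_0=0$ and $r_1=r_2=1$, although the nerve is contractible.
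\end{example}

\begin{example}
Take $k=m=1$ in Proposition~\ref{prop:unipotent}. The nerve is a disc with $13$ vertices, bounded by a square with labels $3$. The module $H_2(A^\chi_\Gamma;\QQ)$ is finite-dimensional and has a Jordan block of size $2$ for the eigenvalue $1$. The infinite cyclic covers of a formal space have no such blocks, by \cite[Theorem 6.1]{KP}; see also \cite[\S1.1]{Suc}. Hence the classifying space of this Artin group is not formal, although every Artin group is $1$-formal \cite{KM}.
\end{example}

\end{document}
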